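\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{problem}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Long connections in percolation on Poisson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place Poisson points of linear intensity $\la$ on the lines of an isotropic Poisson line process in $\R^d$, $d\ge2$, and join points at distance at most one. We show that the probability of a connection from the origin to distance $n$ never decays exponentially, and that at low density it equals $\exp\big(-((d-1)/\la+o(1))(\log n)^2\big)$. We also prove that there is at most one infinite cluster. This answers two open questions about the planar model.
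\end{abstract}
\maketitle

\section{Introduction}
Two basic facts are shared by Bernoulli percolation on $\Z^d$ \cite{Gr99} and the Boolean model with balls of fixed radius \cite{MR96}. Below the critical point, connection probabilities decay exponentially in the distance. Above it, the infinite cluster is unique. For the subcritical phase with random radii see \cite{ATT18} and \cite{DRT20}.

In Cox percolation \cite{HJC19} the centers of the balls are scattered over a random environment, which one may think of as a system of streets. Exponential decay is known for a class of environments with finite range of dependence \cite{HJM22}. If the streets are infinite straight lines, the range of dependence is infinite and even the existence of a phase transition is delicate. It was proved for Manhattan grids in \cite{JJV23} and for isotropic Poisson lines in \cite{PL26}. For the planar model, \cite[Section 5.4]{PL26} asks whether subcritical connections decay exponentially, as in the Boolean model, and whether the infinite cluster is unique.

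Here we answer the first question in the negative and the second in the affirmative, in every dimension. At low density we also find the true rate of decay, including its constant. We begin by defining the model.

Let $d\ge2$. Write $B(x,s)$ for the closed ball with center $x$ and radius $s$, and $[A]$ for the set of lines which meet $A\subseteq\R^d$. Let $\nu$ be the motion invariant measure on lines, normalized by $\nu[B(x,s)]=s^{d-1}$. Fix $\la,\mu>0$. Take a Poisson process of lines with intensity $\mu\nu$ and put on each line an independent Poisson point process with $\la$ points per unit length. The lines, marked with their points, form a Poisson process $\Phi$. We denote the set of all the points by $X$.

Two points are \emph{adjacent} if their distance is at most $1$. A \emph{path} is a finite sequence of points in which consecutive ones are adjacent, and \emph{clusters} are the connected components for this relation. For $x\in\R^d$ and $n\ge0$ let
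\[
\rho(x):=\sup\{|x'-x|:\ x'\text{ is in the cluster of $x$ in }X\cup\{x\}\},\qquad \theta(n):=P[\rho(0)>n].
\]

\begin{theorem}\label{main}
{\rm (a)} For all $\la,\mu>0$,
\[
\liminf_{n\to\infty}\frac{\log\theta(n)}{(\log n)^2}\ge-\frac{d-1}{\la}.
\]
In particular, $\theta(n)$ never decays exponentially or stretched exponentially.

{\rm (b)} For all $\la_0,\mu_0>0$ there is $\delta>0$ such that if $\la\le\la_0$, $\mu\le\mu_0$ and $\la\mu\le\delta$, then
\begin{equation}\label{exact}
\lim_{n\to\infty}\frac{\log\theta(n)}{(\log n)^2}=-\frac{d-1}{\la}.
\end{equation}
\end{theorem}

\begin{ex}
Let $d=2$ and center a disc of radius $r$ at each point of $X$. Fix one of $\la$ and $\mu$ and let the other be small enough. By scaling, the union of the discs connects $B(0,r)$ to distance $n$ with probability $\exp\big(-(1+o(1))(\log n)^2/(2r\la)\big)$.
\end{ex}

The limit in \eqref{exact} does not depend on $\mu$. Part (b) will be deduced from Theorem \ref{upper}, which shows for arbitrary $\la$ and $\mu$ that sufficiently fast polynomial decay of $\theta$ already forces $-\log\theta(n)$ to be of order $(\log n)^2$. We do not prove such polynomial decay all the way up to the critical point, see Open Problem \ref{sharp}. The size of the cluster is treated in Proposition \ref{volume} and uniqueness in Theorem \ref{unique}.

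\begin{rem}{\bf (Bundles)}
A single line does not carry a long connection, because its points leave gaps. On $K$ almost coincident lines, gaps of length $1$ are roughly $e^{\la K}$ apart, so $K\approx\la^{-1}\log n$ such lines reach distance $n$. Each of them costs a factor of order $n^{-(d-1)}$ in probability. This gives part (a). For part (b) we show that a long connection must follow a thin straight tube for a long stretch, and that inside this tube no arrangement of lines does better than a tight bundle.
\end{rem}

\begin{rem}{\bf (Related models and methods)}
Random lines also produce long range dependence in the vacant set of Poisson cylinders \cite{TW12} and in Bernoulli line percolation \cite{HS19}, where slow decay of connections occurs as well. For level sets of the three-dimensional Gaussian free field, an exact subexponential rate governed by a straight tube was found in \cite{GRS22}. Our proof of uniqueness is the argument of Newman and Schulman \cite{NS81} and Burton and Keane \cite{BK89}, with points inserted along existing lines. For $d\ge3$ it uses the connectedness of Poisson cylinders \cite{BT16}.
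\end{rem}

\section{Proofs, further results, and open problems}
The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line. We write points as $x=(t,y)\in\R\times\R^{d-1}$ and denote the first coordinate of $x$ by $t(x)$. Let $e_1$ be the first unit vector. Every point of $\R^d$ is within distance $1/2$ of the grid $\G:=d^{-1/2}\Z^d$.

Under $\nu$ the direction of a line is uniform, and its intersection with the orthogonal hyperplane through $0$ is distributed according to a multiple of Lebesgue measure. This gives the standard estimate (cf.\ \cite{TW12})
\begin{equation}\label{two}
c\Big(\frac{s^2}{|x-x'|}\Big)^{d-1}\le\nu\big([B(x,s)]\cap[B(x',s)]\big)\le C\Big(\frac{s^2}{|x-x'|}\Big)^{d-1}
\end{equation}
for $|x-x'|\ge4s$.

\begin{proof}[Proof of Theorem \ref{main} (a)]
Fix $0<\eps<1/10$ and let $K:=\lceil(\log n)/(\la(1-4\eps))\rceil$. The number of lines which meet both $B(-2e_1,\eps)$ and $B((n+3)e_1,\eps)$ is Poisson. By \eqref{two} its mean $a$ is of order $n^{-(d-1)}$. It therefore equals $K$ with probability
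\[
e^{-a}a^K/K!=\exp\big(-(d-1+o(1))K\log n\big).
\]
Condition on this event and on these $K$ lines. For $0\le t\le n+2$ they stay within $\eps$ of the first axis, and the first coordinates of their points form a Poisson process of intensity at least $\la K$. If this process meets every subinterval of $[0,n+2]$ of length $1-2\eps$, then $\rho(0)>n$. Each such subinterval contains an interval of length $1-3\eps$ with left endpoint in $\eps\Z$. Hence the probability that one of them is missed is at most $(1+(n+2)/\eps)e^{-\la K(1-3\eps)}$, which tends to $0$. Now let $n\to\infty$ and then $\eps\to0$.
\end{proof}

For the upper bounds we set
\[
\alpha:=40(d+2)(d+3),\qquad \si_w:=\sum_{k=0}^{\lfloor w\rfloor}\theta(k),\qquad \si:=\sum_{k=0}^\infty\theta(k).
\]

\begin{theorem}\label{upper}{\bf (Upper bounds)}
Let $\la,\mu>0$ and assume that
\begin{equation}\label{pol}
\theta(n)=O(n^{-\alpha})\quad\text{as }n\to\infty.
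\end{equation}
Then
\[
\limsup_{n\to\infty}\frac{\log\theta(n)}{(\log n)^2}\le-\frac{d-1}{\la(1+2\si)}.
\]
Moreover, there is $\si_*\in(0,1]$, depending only on $d$, such that \eqref{pol} and $\si\le\si_*$ imply \eqref{exact}.
\end{theorem}

We need several lemmas. The first two reduce the problem to thin tubes.

\begin{lemma}\label{few}{\bf (Long paths stay close to few lines)}
Let $\mu\le\mu_0$, let $\ell$ be sufficiently large in terms of $d$ and $\mu_0$, let $n\ge\ell$, and assume $\theta(\ell)\le n^{-d-1}$. With probability at least $1-Cn^de^{-\ell}$ there is a set of at most $\ell^{d+1}$ lines such that every path in $X\cap B(0,n+1)$ of diameter greater than $2\ell$ stays within distance $\ell+2$ of their union.
\end{lemma}
\begin{proof}
Let $z$ range over the at most $Cn^d$ points of $\G\cap B(0,n+2)$ and put $B_z:=B(z,\ell+1)$. The event $\{\rho(z)>\ell\}$ depends only on the marked lines in $[B_z]$. We delete lines in steps. If $\rho(z)>\ell$ for some $z$, where $\rho$ is computed from the lines not yet deleted, then we pick such a $z$ and delete all lines in $[B_z]$. Otherwise we stop.

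Suppose that $J:=\lceil\ell\rceil$ steps are made, at $z_1,\dots,z_J$. Then for each $j$ the event $\{\rho(z_j)>\ell\}$ is produced by the lines in $[B_{z_j}]\setminus\bigcup_{i<j}[B_{z_i}]$. For fixed $z_1,\dots,z_J$ these $J$ events involve disjoint sets of lines. They are thus independent, and each has probability at most $\theta(\ell)$. So $J$ steps are made with probability at most $(Cn^d\theta(\ell))^J\le e^{-\ell}$.

The number of lines in $[B_z]$ is Poisson with mean $\mu(\ell+1)^{d-1}$. It exceeds $\ell^d$ with probability at most $\exp(2\mu_0(\ell+1)^{d-1}-\ell^d)\le e^{-\ell}$. Hence with the stated probability the procedure stops after deleting at most $\ell^{d+1}$ lines.

Consider a path as in the statement and a vertex $v$ of it on a line which was not deleted. Choose $z$ within $1/2$ of $v$. The maximal stretch of the path around $v$ which uses no deleted line stays in $B(z,\ell)$, so it is not the whole path. A vertex next to this stretch lies on a deleted line and within $\ell+2$ of $v$.
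\end{proof}

The next lemma is deterministic. For $a\ne b$ we say that a path \emph{traverses the $(a,b)$-tube of radius $w$ and length $T$} if it stays within distance $w$ of the line through $a$ and $b$, and the function
\[
v\mapsto\frac{\langle v-a,b-a\rangle}{|b-a|}-\frac12
\]
is at most $0$ at its first vertex and at least $T$ at its last vertex.

\begin{lemma}\label{straight}{\bf (Straightening)}
Let $Q,u\ge1$ and $n\ge6000Q^4u$. Suppose a path from $B(0,1)$ to the complement of $B(0,n)$ stays within distance $u$ of the union of at most $Q$ lines. Then for some $a,b\in\G\cap B(0,n)$ a subpath traverses the $(a,b)$-tube of radius $350Q^2u$ and length $n/(80Q^2)$.
\end{lemma}
\begin{proof}
Put $R:=n/(40Q^2)\ge150Q^2u$. Call a pair $(L,L')$ of the given lines \emph{steep} if the sine of their angle exceeds $3u/R$. For a steep pair, the set $I(L,L')$ of points of $L$ within $3u$ of $L'$ is empty or a segment of length at most $2R$. The norms of the points within $2R$ of this set lie in an interval of length $6R$. Since $Q^2(6R+2)<n/2$, some number in $[0,n/2]$ has distance greater than $1$ from all these intervals. Therefore the path has a vertex $x$ with $|x|\le n/2+1$ such that $B(x,2R)$ misses $I(L,L')$ for every steep pair.

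Take the subpath from $x$ to the first later vertex $x'$ outside $B(x,R)$. Assign to each of its vertices one of the given lines within distance $u$, and let $L_0$ be the line assigned to $x$. If $L$ and $L'$ are assigned to consecutive vertices, then some point of $L\cap B(x,2R)$ is within $3u$ of $L'$. So the pair is not steep and its angle is at most $5u/R$.

Every assigned line is joined to $L_0$ by a chain of at most $Q$ such pairs. Thus its angle with $L_0$ is at most $5Qu/R$, and along its intersection with $B(x,3R)$ the distance to $L_0$ varies by at most $30Qu$. Passing from one line of a chain to the next changes this distance by at most $3u$. Hence the subpath stays within $Q(30Qu+3u)+u\le34Q^2u$ of $L_0$.

Choose $a,b\in\G$ within $1/2$ of $x$ and $x'$. They are within $w_0:=35Q^2u\le R/4$ of $L_0$, so their projections onto $L_0$ are at least $R-1-2w_0\ge R/3$ apart. Consequently each vertex of the subpath has the same projection as $a+s(b-a)$ for some $|s|\le4$, and its distance from this point is at most $10w_0$. Finally, the function in the definition of the tube is at most $0$ at $x$ and at least $|b-a|-1\ge R/2$ at $x'$.
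\end{proof}

We now estimate the probability that $K$ almost parallel lines are cut at a given place. In the next two lemmas we fix lines
\begin{equation}\label{lines}
L_i=\{(t,y_i+tv_i):t\in\R\},\qquad |v_i|\le\eta\le\frac{1}{4\sqrt{1+\la K}}\qquad(1\le i\le K).
\end{equation}
Let $Y$ be the union of independent Poisson processes with $\la$ points per unit length on these lines, independent of $\Phi$. In the parameter $t$ the intensity on $L_i$ is some $\la_i\in[\la,(1+\eta)\la]$. Let $N(y,s):=\#\{i:|y_i-y|\le s\}$. Choose a maximal subset $\{z_1,\dots,z_p\}$ of $\{y_1,\dots,y_K\}$ with pairwise distances greater than $1$ and put
\[
g_j:=\min\{1,\la N(z_j,1)\}.
\]
Emptying a slab of width $1$ has probability about $e^{-\la K}$. The following lemma improves on this by a factor for each $z_j$. These factors will pay for the connections made through $X$, and this is why the constant in \eqref{exact} does not depend on $\mu$.

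\begin{lemma}\label{gain}{\bf (Cutting a bundle)}
Let $F$ be the event that no point of $Y\cap\{t\le0\}$ is adjacent to a point of $Y\cap\{t>0\}$. There is $c_1=c_1(d)>0$ such that
\[
P[F]\ge\exp\Big(-(1+\eta)\la K+c_1\sum_{j=1}^pg_j\Big).
\]
\end{lemma}
\begin{proof}
The event $F$ occurs if $Y$ misses $\{-1/2\le t\le0\}$ and, for every $x\in Y$ with $0<t(x)\le1/2$, also misses the cap $B(x,1)\cap\{t<-1/2\}$. Let $M_i(u)$ be the expected number of points of $Y$ in this cap when $x$ is the point of $L_i$ with $t(x)=1/2-u$. The parts of $Y$ in the three regions just mentioned are independent. Bounding the mass of the union of the caps by the sum of their masses and using the Laplace functional of a Poisson process, we get
\begin{align}
P[F]&\ge\exp\Big(-\frac12\sum_i\la_i-\sum_i\la_i\int_0^{1/2}\big(1-e^{-M_i(u)}\big)\,du\Big)\nonumber\\
&\ge\exp\Big(-(1+\eta)\la K+\sum_iG_i\Big),\quad\text{where }G_i:=\la\int_0^{1/2}e^{-M_i(u)}\,du.\label{lap}
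\end{align}
The cap has height $u$ and radius at most $\sqrt{2u}$. Therefore
\begin{equation}\label{cap}
M_i(u)\le2\la u\,N\big(y_i,\sqrt{2u}+2\eta\big).
\end{equation}

Let $A=A(d)$ be such that the unit ball of $\R^{d-1}$ can be covered by $A$ balls of radius $1/4$ centered in it. Fix $j$. We claim that there are $y$ and $s$ with $|y-z_j|\le4$ and $(1+\la K)^{-1/2}\le s\le1$ such that
\begin{equation}\label{scale}
\la s^2N(y,s)\ge g_j\qquad\text{and}\qquad\la s^2N(y,2s)\le4A.
\end{equation}
Start with $(y,s)=(z_j,1)$, which satisfies the first inequality. If the second one fails, there is $y'$ with $|y'-y|\le2s$ and $\la(s/2)^2N(y',s/2)>1$, and we replace $(y,s)$ by $(y',s/2)$. After each replacement $\la s^2K>1$, so the procedure ends. It moves $y$ by at most $4$ in total. This proves the claim.

Let $|y_i-y|\le s$ and $u\le s^2/8$. By \eqref{lines}, $\sqrt{2u}+2\eta\le s$, and so $M_i(u)\le A$ by \eqref{cap} and \eqref{scale}. It follows that
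\[
\sum_{i:\,|y_i-z_j|\le5}G_i\ \ge\ N(y,s)\,\la\,\frac{s^2}{8}\,e^{-A}\ \ge\ \frac{e^{-A}}{8}\,g_j.
\]
Each $i$ appears on the left for at most $11^{d-1}$ values of $j$. Sum over $j$ and use \eqref{lap}.
\end{proof}

For $w\ge10$ let $S:=\{(t,y):|t|\le w,\ |y|\le w\}$. A set \emph{crosses} $S$ if it contains a path in $S$ from $\{t\le1-w\}$ to $\{t\ge w-1\}$. We use the same word for translates of $S$.

\begin{lemma}\label{cut}{\bf (Cutting a bundle in the presence of $X$)}
There are $C_2$ and $\si_*\in(0,1]$, depending only on $d$, with the following property. Assume \eqref{lines}, $\eta w\le1$ and $\beta:=C_2w^{d-1}\theta(w-3)<1$. Then the probability $q$ that $X\cup Y$ does not cross $S$ satisfies
\begin{align}
q&\ge(1-\beta)\exp\Big(-\frac{1+\eta}{1-\beta}\,\la(1+2\si_w)K\Big),\label{cuta}\\
q&\ge(1-\beta)\exp\big(-(1+\eta)\la K\big)\qquad\text{if }\si_w\le\si_*.\label{cutb}
\end{align}
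\end{lemma}
\begin{proof}
Throughout, $\rho$ is computed from $X$ alone. Let $H$ be the event that there is no path in $X\cap S$ from $\{|t|\le1\}$ to $\{t\ge w-1\}$. If $H$ fails, then $\rho(z)>w-3$ for one of at most $C_2w^{d-1}$ points $z\in\G$. This defines $C_2$ and gives $P[H]\ge1-\beta$.

Call a point $x$ with $|t(x)|\le w$ \emph{dangerous} if $\rho(x)\ge|t(x)|-1/2$. A crossing has a vertex $v$ with $|t(v)|\le1/2$. On $H$ it must visit $Y$ at or after $v$, and the first such vertex is dangerous. So there is no crossing if $H$ occurs and $Y$ has no dangerous point. Given $X$, the latter has probability $e^{-\Lambda}$, where $\Lambda$ is the mass which the intensity of $Y$ gives to the dangerous points. By stationarity,
\[
E[\Lambda]\le(1+\eta)\la K\Big(1+2\int_0^w\theta(s)\,ds\Big)\le(1+\eta)\la K(1+2\si_w).
\]
Jensen's inequality gives $q\ge E[e^{-\Lambda};H]\ge P[H]\exp(-E[\Lambda]/P[H])$, which proves \eqref{cuta}.

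For \eqref{cutb} let $D_j$ be the event that no point $x\in Y$ with $|t(x)|\le w$ on a line $L_i$ with $|y_i-z_j|\le1$ satisfies
\begin{equation}\label{bad}
\rho(x)>(|t(x)|-2)_+.
\end{equation}
We claim that there is a.s.\ no crossing on $F\cap H\cap\bigcap_jD_j$. Indeed, a crossing has a step from $\{t\le0\}$ to $\{t>0\}$. On $F$ one endpoint $v$ of this step belongs to $X$, and $|t(v)|\le1$. On $H$ the crossing visits $Y$ after $v$, first at $x$, say. Then $\rho(x)\ge|x-v|$, which is positive and at least $|t(x)|-1$. So $x$ satisfies \eqref{bad}, and some $D_j$ fails.

We bound $P[D_j^c]$ in two ways. Counting the points of $Y$ which satisfy \eqref{bad},
\[
P[D_j^c]\le2\la N(z_j,1)\int_{-w}^w\theta\big((|t|-2)_+\big)\,dt\le12\la N(z_j,1)\,\si_w.
\]
Next, a point $x$ which violates $D_j$ is within $2$ of the line $\R\times\{z_j\}$, because $\eta w\le1$. Take a path from $x$ which witnesses \eqref{bad}, and $z\in\G$ within $1/2$ of its second vertex. Then $z$ is within $4$ of $\R\times\{z_j\}$, $|t(z)|\le w+2$, and a.s.\ $\rho(z)>(|t(z)|-5)_+$. Summing over these $z$ gives $P[D_j^c]\le C\si_w$.

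Together the two bounds yield $P[D_j^c]\le C_3\si_wg_j$ with $C_3=C_3(d)\ge1$. Set $\si_*:=\min\{1,c_1\}/(2C_3)$. If $\si_w\le\si_*$, then
\[
P[D_j]\ge e^{-2C_3\si_wg_j}\ge e^{-c_1g_j}.
\]
The events $F$, $H$ and $D_j$ are decreasing in the Poisson process $(\Phi,Y)$. Such events are positively correlated by the Harris--FKG inequality \cite[Theorem 20.4]{LP17}. Hence $q\ge P[F]P[H]\prod_jP[D_j]$, and Lemma \ref{gain} gives \eqref{cutb}.
\end{proof}

To treat both bounds at once we say that $\ka$ is \emph{admissible at scale $w$} if
\[
\ka\ge\la(1+2\si_w),\qquad\text{or}\qquad\ka\ge\la\ \text{ and }\ \si_w\le\si_*.
\]

\begin{lemma}\label{tube}{\bf (Thin tubes)}
Let $0<\eps\le1/10$ and $\ka,\mu_0>0$. Let $T$ be sufficiently large in terms of $d,\eps,\ka,\mu_0$, and put $w:=T^\eps$. Assume that $\mu\le\mu_0$, that $\theta(w-3)\le w^{-d}$ and that $\ka$ is admissible at scale $w$. Then a given tube of radius $w$ and length $T$ is traversed by a path in $X$ with probability at most
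\[
\exp\Big(-(1-6\eps)^2\,\frac{d-1}{\ka}\,(\log T)^2\Big).
\]
\end{lemma}
\begin{proof}
By invariance we may consider paths in $\{|y|\le w\}$ from $\{t\le0\}$ to $\{t\ge T\}$. Let $M:=\lfloor T/w^3\rfloor-1$. Such a path crosses each of the disjoint sets
\[
S_i:=S+iw^3e_1\subseteq B_i:=B(iw^3e_1,2w)\qquad(1\le i\le M).
\]
Let $k(L)$ be the number of balls $B_i$ met by the line $L$. By convexity their indices are consecutive. Call $L$ \emph{long} if $k(L)>M/w$ and \emph{short} if $2\le k(L)\le M/w$.

Let $h:=\lfloor M/(2w)\rfloor$. A long line meets $B_{jh}$ and $B_{(j+1)h}$ for one of at most $3w$ values of $j$. The centers of these two balls are at least $T/(3w)$ apart. So long lines have slope at most $\eta:=Cw^2/T$, and by \eqref{two} their expected number is at most
\[
C\mu_0w(w^3/T)^{d-1}\le T^{-(1-5\eps)(d-1)}.
\]
Put $K:=\lfloor(1-5\eps)\ka^{-1}\log T\rfloor$. A Poisson variable with mean $a$ exceeds $K$ with probability at most $a^{K+1}$. Therefore
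\begin{equation}\label{long}
P[\text{more than $K$ long lines}]\le\exp\Big(-(1-5\eps)^2\,\frac{d-1}{\ka}\,(\log T)^2\Big).
\end{equation}

Let $V$ be the sum of $k(L)$ over the short lines of the process. A short line meets at least $k(L)/2$ pairs of consecutive balls. By \eqref{two}, $E[V]\le C\mu_0Mw^{-(d-1)}\le M/10$. Since $e^s-1\le2s$ on $[0,1]$, we have $E[e^{wV/M}]\le\exp(2wE[V]/M)\le e^{w/5}$, and so
\begin{equation}\label{short}
P[V\ge M/2]\le e^{-w/4}.
\end{equation}

Now condition on the long and short lines, but not on their points, and suppose that the events in \eqref{long} and \eqref{short} do not occur. For at least $M/2$ indices $i$ no short line meets $B_i$. For these $i$, the set $X\cap S_i$ consists of points on long lines and of points on lines which meet $B_i$ and no other of the balls. These sets are conditionally independent. The marked lines which meet only $B_i$ can be completed to a copy of $\Phi$, and this only makes a crossing more likely. We may thus apply Lemma \ref{cut} to each such $S_i$, with the long lines as $L_1,L_2,\dots$.

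The hypotheses of that lemma hold for large $T$, since $\la K\le\log T$, $\eta\le CT^{-4/5}$ and $\beta\le C_2/w$. As $\ka$ is admissible, each of these $S_i$ is not crossed with conditional probability at least
\[
(1-\beta)\exp\Big(-\frac{1+\eta}{1-\beta}\,\ka K\Big)\ge T^{-1+9\eps/2}\ge\frac{2w}{M}.
\]
So all of them are crossed with conditional probability at most $e^{-w}$. Add this to \eqref{long} and \eqref{short}.
\end{proof}

\begin{prop}\label{step}{\bf (From a small scale to a large one)}
Let $0<\eps\le1/10$ and $\ka,\mu_0>0$. Let $n$ be sufficiently large in terms of $d,\eps,\ka,\mu_0$, and put
\[
\ell:=n^{\eps/(4d+12)},\qquad T:=n^{1-\eps},\qquad w:=T^\eps.
\]
If $\mu\le\mu_0$, $\theta(\ell)\le n^{-d-1}$ and $\ka$ is admissible at scale $w$, then
\[
\theta(n)\le\exp\Big(-(1-8\eps)^2\,\frac{d-1}{\ka}\,(\log n)^2\Big).
\]
\end{prop}
\begin{proof}
If $\rho(0)>n$, there is a path in $X\cap B(0,n+1)$ from $B(0,1)$ to the complement of $B(0,n)$. On the event of Lemma \ref{few} we apply Lemma \ref{straight} to this path with $Q=\ell^{d+1}$ and $u=\ell+2$. For large $n$,
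\[
6000Q^4u\le n,\qquad350Q^2u\le n^{\eps/2}\le w,\qquad n/(80Q^2)\ge T.
\]
Hence one of at most $Cn^{2d}$ fixed tubes of radius $w$ and length $T$ is traversed. Moreover $\theta(w-3)\le\theta(\ell)\le w^{-d}$. By Lemma \ref{tube},
\[
\theta(n)\le Cn^de^{-\ell}+Cn^{2d}\exp\Big(-(1-6\eps)^2(1-\eps)^2\,\frac{d-1}{\ka}\,(\log n)^2\Big).
\]
This implies the claim for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{pol}, $\si<\infty$. Let $\si_*$ be as in Lemma \ref{cut}. Take $\ka:=\la$ if $\si\le\si_*$ and $\ka:=\la(1+2\si)$ otherwise. Then $\ka$ is admissible at all scales. For $\eps=1/10$ we have $\ell^{-\alpha}=n^{-d-2}$. So Proposition \ref{step} applies for all large $n$ and shows that $\theta$ decays faster than every power. Its hypothesis $\theta(\ell)\le n^{-d-1}$ therefore holds for every fixed $\eps$ and all large $n$. Apply it again and let $\eps\to0$.
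\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
We use Proposition \ref{step} with $\eps=1/10$ and $\ka=\la_0$. Choose an integer $n_1=n_1(d,\la_0,\mu_0)$ with $\sum_{k\ge n_1}k^{-\alpha}\le\si_*/2$, so large that for all real $n\ge n_1$ the proposition is valid, its bound is at most $n^{-\alpha}$, and $\ell\le w\le n-1$. The intensity of $X$ is a constant times $\la\mu$, so $\theta(0)\le C\la\mu$. Choose $\delta$ such that $\la\mu\le\delta$ implies $\theta(0)\le\si_*n_1^{-\alpha}/2$.

We show by induction over unit intervals that
\begin{equation}\label{ind}
\theta(s)\le s^{-\alpha}\qquad\text{for all }s\ge1.
\end{equation}
For $s\le n_1$ this follows from $\theta(s)\le\theta(0)$. Let $n\ge n_1$ and assume \eqref{ind} for $s\le n-1$. Then $\theta(\ell)\le n^{-d-2}$ and $\si_w\le n_1\theta(0)+\si_*/2\le\si_*$. So $\la_0$ is admissible at scale $w$, and Proposition \ref{step} gives \eqref{ind} for $s=n$.

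From \eqref{ind} we obtain \eqref{pol} and, as above, $\si\le\si_*$. Theorem \ref{upper} now yields \eqref{exact}.
\end{proof}

\begin{problem}\label{sharp}
Let $\la_c(\mu)$ be the critical value of $\la$ for the existence of an infinite cluster. (a) Does \eqref{pol} hold for every $\la<\la_c(\mu)$? By Theorems \ref{main} (a) and \ref{upper}, $-\log\theta(n)$ would then be of order $(\log n)^2$ in the whole subcritical phase. (b) Does \eqref{exact} remain true near $\la_c(\mu)$, or can the surrounding clusters make a wide bundle more efficient than a tight one?
\end{problem}

The number of points in the cluster has the same tail as its radius.

\begin{prop}\label{volume}{\bf (Cluster size)}
Let $W$ be the number of points of $X$ in the cluster of $0$ in $X\cup\{0\}$. Whenever \eqref{exact} holds, it also holds with $P[W>n]$ in place of $\theta(n)$.
\end{prop}
\begin{proof}
The lower bound follows from $W\ge\rho(0)$. For the upper bound fix $\eps\le1/10$ and let $\ell$ be as in Proposition \ref{step}. Lemma \ref{few} applies for large $n$. Suppose that its event occurs and that $\rho(0)\le n^{1-2\eps}$. Each cluster of $X$ which meets $B(0,1)$ then lies in $B(0,2\ell+1)$ or within $\ell+2$ of the at most $\ell^{d+1}$ lines. So the points counted by $W$ are covered by at most $C\ell^{2d}n^{1-2\eps}\le n^{1-\eps}$ balls of radius $1/2$ with centers in $\G\cap B(0,n)$. If $W>n$, one of these balls contains more than $n^\eps$ points of $X$. For a fixed ball this has probability $O(e^{-n^\eps})$, since the number of points in it has exponential moments of all orders. Thus
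\[
P[W>n]\le\theta(n^{1-2\eps})+Cn^de^{-\ell}+O\big(n^de^{-n^\eps}\big).
\]
Use \eqref{exact} and let $\eps\to0$.
\end{proof}

Finally we turn to the second question of \cite{PL26}.

\begin{theorem}\label{unique}{\bf (Uniqueness)}
For all $d\ge2$ and $\la,\mu>0$, the set $X$ has a.s.\ at most one infinite cluster.
\end{theorem}
\begin{proof}
By \eqref{two}, the probability that some line of the process meets both of two balls of fixed radius tends to $0$ as the balls move apart. Hence $\Phi$ is mixing under translations, and the number $U$ of infinite clusters is a.s.\ constant.

Given the lines, let $X_R$ be a further independent Poisson process with $\la$ points per unit length on their intersections with $B(0,R)$. Passing from $X$ to $X\cup X_R$ doubles the intensity on a set of finite length. So the law of $X\cup X_R$ is absolutely continuous with respect to that of $X$.

Almost surely any two lines of the process are linked by a finite chain of lines of the process in which consecutive lines are at distance at most $1/2$. For $d=2$ this holds because any two of the lines intersect. For $d\ge3$ it is the main result of \cite{BT16}, which says that any two cylinders of the isotropic Poisson cylinder process are connected through at most $d-2$ other ones, applied to cylinders of radius $1/4$.

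Given finitely many points of $X$, we can therefore find finitely many segments of length at least $1$ on the lines which contain these points and are linked to each other by jumps of length at most $1/2$. For large $R$ the segments lie in $B(0,R)$. With positive conditional probability $X_R$ meets each of their subsegments of length $1/4$, and then the given points lie in one cluster of $X\cup X_R$. Consequently, if $U\ge k$, there is a deterministic $R$ such that with positive probability $X_R$ joins $k$ infinite clusters of $X$.

Adding finitely many points cannot produce an infinite cluster out of finite ones. So the case $k=2$ and absolute continuity exclude $2\le U<\infty$.

Suppose $U=\infty$. Call a finite connected set of points a \emph{fork} if removing it from its cluster leaves at least three infinite components. If $X_R$ joins three infinite clusters of $X$, then any finite connected subset of the resulting cluster which contains all its points from $X_R$ is a fork of $X\cup X_R$. By absolute continuity there is $R'$ such that $X$ has a fork inside $B(0,R')$ with positive probability.

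For each $z\in3R'\Z^d\cap[-n,n]^d$ choose a fork inside $B(z,R')$ if there is one. The expected number of chosen forks is of order $n^d$. They are disjoint and connected. Hence after contracting each of them to a single vertex, every contracted vertex still separates its cluster into at least three infinite components. By the counting lemma of Burton and Keane \cite{BK89}, see also \cite[Section 8.2]{Gr99}, the number of these vertices is at most the number of points of $X$ in
\[
[-n-R'-1,n+R'+1]^d\setminus[-n-R',n+R']^d.
\]
The latter has expectation $O(n^{d-1})$, a contradiction.
\end{proof}

\begin{thebibliography}{ATT18}
\bibitem[ATT18]{ATT18} D.~Ahlberg, V.~Tassion and A.~Teixeira. Sharpness of the phase transition for continuum percolation in $\R^2$. \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem[BT16]{BT16} E.~I.~Broman and J.~Tykesson. Connectedness of Poisson cylinders in Euclidean space. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
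\bibitem[BK89]{BK89} R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989).
\bibitem[DRT20]{DRT20} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} 3 (2020).
\bibitem[GRS22]{GRS22} S.~Goswami, P.-F.~Rodriguez and F.~Severo. On the radius of Gaussian free field excursion clusters. \emph{Ann. Probab.} 50 (2022).
\bibitem[Gr99]{Gr99} G.~Grimmett. \emph{Percolation}. Second edition, Springer, 1999.
\bibitem[HS19]{HS19} M.~R.~Hil\'ario and V.~Sidoravicius. Bernoulli line percolation. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem[HJC19]{HJC19} C.~Hirsch, B.~Jahnel and E.~Cali. Continuum percolation for Cox point processes. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem[HJM22]{HJM22} C.~Hirsch, B.~Jahnel and S.~Muirhead. Sharp phase transition for Cox percolation. \emph{Electron. Commun. Probab.} 27 (2022).
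\bibitem[JJV23]{JJV23} B.~Jahnel, S.~K.~Jhawar and A.~D.~Vu. Continuum percolation in a nonstabilizing environment. \emph{Electron. J. Probab.} 28 (2023).
\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[MR96]{MR96} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.
\bibitem[NS81]{NS81} C.~M.~Newman and L.~S.~Schulman. Infinite clusters in percolation models. \emph{J. Stat. Phys.} 26 (1981).
\bibitem[PL26]{PL26} \emph{A nontrivial phase transition for isotropic Poisson line Cox percolation}. Preprint, arXiv:2612.13031 (2026).
\bibitem[TW12]{TW12} J.~Tykesson and D.~Windisch. Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} 154 (2012).
\end{thebibliography}

\end{document}
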